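\documentclass[12pt]{amsart}

\usepackage{amssymb,times}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def \C {{\mathbb C}}
\def \R {{\mathbb R}}
\def \Q {{\mathbb Q}}
\def \Z {{\mathbb Z}}

\begin{document}

\title{Short proofs for vortices on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The theorem of Montaldi, Souli\`ere and Tokieda on relative
  equilibria of point vortices on a cylinder is given a short proof,
  in which convexity is replaced by a comparison at a single vortex.
  Their two theorems on relative periodic orbits are also proved,
  without Morse theory.
\end{abstract}

\maketitle

\section{Introduction}

A row of point vortices that repeats with period $2\pi r$, such as
K\'arm\'an's street, may be viewed as a finite system on the cylinder
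$\C/2\pi r\Z$.  Translations act on this system.  A motion is a {\it
relative equilibrium\/} if the configuration is at all times a
translate of the initial one, an {\it equilibrium\/} if it does not
move at all, and a {\it relative periodic orbit\/} if it becomes a
translate of the initial one after some positive time.

The main theorem of Montaldi, Souli\`ere and Tokieda
\cite[Theorem~2]{MST} says that relative equilibria cannot drift
unless the total vorticity vanishes, and that vortices of one sign
have exactly one equilibrium for each cyclic ordering.  The
substantial part is uniqueness.  Following \cite{LMR}, they compute
the Hessian of the Hamiltonian, locate its spectrum by a lemma of
Gershgorin type, and conclude by convexity.  One can shorten this by
checking convexity term by term, as Muller \cite{Muller} does for a
related potential on the circle.  We dispense with convexity
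altogether.  Given two equilibria, we look at the vortex that is
displaced farthest, and use only that the cotangent decreases.

The ingredients have precedents.  Comparison at the most displaced
particle is a discrete maximum principle; Georgakopoulos and
Kolountzakis use it for identical particles on a line
\cite[proof of Theorem~7]{GK}.  Obtaining an equilibrium by maximizing
a product goes back to Stieltjes \cite[section~6.7]{Szego}.  The brief
arguments that exclude drift and align the vortices are those of
\cite{MST}, and are given in full.

We recall the equations (section~2) and prove the main theorem
(section~3).  We then treat the relative periodic orbits of 3 and 4
vortices of \cite[Theorems~3,~4]{MST} (section~4), which extend work
of Aref and Stremler \cite{AS} and of Love \cite{Love}.  The original
proofs of these two theorems take the reduced Hamiltonian to be a
Morse function.  That is not always so, and we do not need it.
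Section~3 is independent of section~4, and no result of \cite{MST} is
assumed in either.

\section{Hamiltonian formalism}

Rescaling length and time, we take $r=1$.  Vortices at distinct points
$z_k=x_k+iy_k$ of $\C/2\pi\Z$, with nonzero vorticities $\Gamma_k$
$(k=1,\ldots,N)$, move according to
\begin{equation}\label{ham}
\Gamma_k\dot x_k=\frac{\partial H}{\partial y_k},\quad
\Gamma_k\dot y_k=-\frac{\partial H}{\partial x_k},\qquad
H=-\frac1{2\pi}\sum_{k<l}\Gamma_k\Gamma_l
  \log\left|\sin\frac{z_k-z_l}2\right|,
\end{equation}
that is,
\begin{equation}\label{motion}
4\pi i\,\frac{d\overline{z}_k}{dt}=f_k(z),\qquad
f_k(z)=\sum_{l,\,l\neq k}\Gamma_l\cot\frac{z_k-z_l}2 .
\end{equation}
The equilibria are the common zeros of $f_1,\ldots,f_N$.  Since the
cotangent is odd,
\begin{equation}\label{sum}
\sum_k\Gamma_kf_k=0 .
\end{equation}
We also note that
\begin{equation}\label{im}
{\rm Im}\,\cot\frac{x+iy}2=-\frac{\sinh y}{\cosh y-\cos x}
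\end{equation}
has the sign opposite to that of $y$.

\section{Relative equilibria}

Here is the main theorem.

\begin{Theorem}[{\cite[Theorem~2]{MST}}]\label{main}
  If\/ $\sum_k\Gamma_k\neq0$, every relative equilibrium is an
  equilibrium.  If the $\Gamma_k$ all have the same sign, every
  equilibrium lies on one horizontal circle, and each cyclic ordering
  is realized by exactly one equilibrium up to translation.
\end{Theorem}

\begin{proof}
  In a relative equilibrium the vortices share a velocity $v$, and
  (\ref{sum}) gives $v\sum_k\Gamma_k=0$.  This proves the first
  assertion.  For the rest we may take all $\Gamma_k>0$.

  {\it Alignment.}  In an equilibrium, choose $k$ with $y_k$ greatest.
  By (\ref{im}) every term of ${\rm Im}\,f_k$ is $\leqslant0$.  Their
  sum is $0$, so each is $0$, and $y_l=y_k$ for all $l$.  After
  numbering the vortices in the prescribed cyclic order and
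  translating, we are therefore looking for equilibria in the simplex
  $$
  \Delta:\quad 0=x_1<x_2<\cdots<x_N<2\pi .
  $$

  {\it Uniqueness.}  Given equilibria $x,x'\in\Delta$, choose $k$ with
  $x_k-x_k'$ greatest.  Then
  $$
  x_k-x_l\geqslant x_k'-x_l'\qquad(l\neq k).
  $$
  The two sides lie both in $(0,2\pi)$ or both in $(-2\pi,0)$, where
  $\cot(\,\cdot\,/2)$ strictly decreases.  So every term of $f_k(x)$
  is at most the corresponding term of $f_k(x')$.  Both sums are $0$,
  so equality holds throughout.  Thus $x_l-x_l'$ is independent of
  $l$, and $x=x'$.

  {\it Existence.}  The product
  $P=\prod_{k<l}\bigl(\sin\frac{x_l-x_k}2\bigr)^{\Gamma_k\Gamma_l}$ is
  continuous on $\overline\Delta$, positive on $\Delta$ and zero on
  the boundary, so it has a maximum in $\Delta$.  There
  $\Gamma_kf_k=2\,\partial\log P/\partial x_k=0$ for $k\geqslant2$,
  and $f_1=0$ by (\ref{sum}).
\end{proof}

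\begin{Remark}
  The uniqueness step involves no energy and no derivative.  It
  applies unchanged to any system
  $\sum_{l\neq k}g_{kl}(x_k-x_l)=0$ in which each $g_{kl}$ strictly
  decreases on $(0,2\pi)$ and on $(-2\pi,0)$, even if $g_{kl}$ and
  $g_{lk}$ are unrelated and there is no Hamiltonian to be convex.
\end{Remark}

\section{Relative periodic orbits}

Let $\Gamma,\Gamma'$ have the same sign, and put
$p=\Gamma'/(\Gamma+\Gamma')$, $q=\Gamma/(\Gamma+\Gamma')$.  Splitting
one or both members of a vortex pair gives two families of
configurations, parametrized by $\zeta=\xi+i\eta$.  The first has
vorticities $\Gamma,\Gamma',-\Gamma-\Gamma'$ at
\begin{equation}\label{three}
z_1=c+2p\zeta,\quad z_2=c-2q\zeta,\quad z_3=-c\qquad(c\in\C),
\end{equation}
and the second has vorticities $\Gamma,\Gamma',-\Gamma',-\Gamma$ at
\begin{equation}\label{four}
z_1=ib+2p\zeta,\quad z_2=ib-2q\zeta,\quad
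z_3=\overline z_2,\quad z_4=\overline z_1\qquad(b\in\R,\ b\neq0).
\end{equation}
Values of $\zeta$ at which vortices collide are excluded.

We reduce as in \cite{AS}, \cite{MST}.  Lift the motion to $\C$, where
$\sum_k\Gamma_kz_k$ is constant by (\ref{sum}).  For (\ref{three})
this says that $qz_1+pz_2-z_3=2c$ at all times.  For (\ref{four}), the
relations $z_3=\overline z_2$, $z_4=\overline z_1$ persist because
(\ref{motion}) is invariant under conjugation combined with reversal
of the vorticities, and then $qy_1+py_2=b$ at all times.  In both
cases the configuration remains a translate of the member of the
family with $\zeta=(z_1-z_2)/2$.  Regard $H$ as a function of $\zeta$.
For (\ref{three}), the chain rule, (\ref{ham}) and $p\Gamma=q\Gamma'$
give
$$
H_\xi=-2p\Gamma\dot y_1+2q\Gamma'\dot y_2=-4p\Gamma\dot\eta,\qquad
H_\eta=2p\Gamma\dot x_1-2q\Gamma'\dot x_2=4p\Gamma\dot\xi .
$$
For (\ref{four}) the mirror vortices double the right-hand sides.
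After multiplying time by a constant we thus have
\begin{equation}\label{reduced}
\dot\xi=h_\eta,\quad\dot\eta=-h_\xi,\qquad h=2\pi H/\Gamma\Gamma' .
\end{equation}
Critical points of $h$ are relative equilibria, and periodic orbits of
(\ref{reduced}) are relative periodic orbits.  A {\it separatrix\/} is
a nonconstant orbit that tends to a critical point in each direction
of time.

The statements in \cite{MST} speak of generic and of isolated initial
conditions.  We prove them in the precise form that only finitely many
orbits are exceptional.

\begin{Theorem}[{\cite[Theorem~3]{MST}}]\label{thm3}
  The vortices (\ref{three}) form a relative periodic orbit for every
  sufficiently small $\zeta(0)\neq0$.  If\/ $\Gamma/\Gamma'\in\Q$,
  write $p=m/n$ and read $\zeta$ modulo $n\pi$.  Then all orbits are
  relative periodic, apart from finitely many relative equilibria and
  separatrices, and both kinds of exception occur.
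\end{Theorem}

Adding $n\pi$ to $\zeta$ does not alter (\ref{three}), so this reading
of $\zeta$ is legitimate.  The proof uses the following standard case
of the Poincar\'e--Bendixson argument.

\begin{Lemma}
  Let $h$ be smooth, with finitely many critical points, on an open
  subset $S$ of the plane or of a cylinder.  An orbit of
  (\ref{reduced}) that stays in a compact subset of $S$ is a critical
  point, a periodic orbit or a separatrix.
\end{Lemma}

\begin{proof}
  Suppose the orbit accumulates, as $t\to+\infty$, at a noncritical
  point $w$.  Near $w$ the level $h=h(w)$ is a single arc, which the
  flow traverses at nonzero speed.  The orbit lies on this level and
  comes near $w$ at arbitrarily late times.  So it passes through $w$
  more than once and is periodic.  Otherwise the limit set, which is
  nonempty and connected, consists of critical points, and is
  therefore one point.  The same holds as $t\to-\infty$.
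\end{proof}

Call {\it branch\/} an arc of a level set that issues from a critical
point and contains no other.  A branch lies in one orbit, which tends
to that point in one direction of time and so is not periodic.
Conversely, a separatrix approaches its limit along the level set of
that limit.  Hence, to obtain the last sentence of Theorem~\ref{thm3},
it suffices to check three things:
\begin{itemize}
\item[(A)] each orbit stays in a compact set free of collisions;
\item[(B)] there are finitely many critical points;
\item[(C)] near each critical point its level set consists of that
  point and finitely many branches, and some critical point has a
  branch.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm3}]
  By (\ref{ham}),
  \begin{gather*}
  h=\tfrac1p\log|\sin(c+p\zeta)|+\tfrac1q\log|\sin(c-q\zeta)|
    -\log|\sin\zeta|,\\
  g:=h_\xi-ih_\eta=\cot(c+p\zeta)-\cot(c-q\zeta)-\cot\zeta .
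  \end{gather*}
  Near a collision $\zeta_0$ we have
  $h=\kappa\log|\zeta-\zeta_0|+{}$(harmonic), where $\kappa$ is the
  sum of one or more of $1/p,1/q,-1$.  As $1/p,1/q>1$, this sum is not
  $0$.  So at each collision $|h|\to\infty$ and $g$ has a pole.

  Take a closed disk about $0$ that contains no other pole and no zero
  of $g$.  For small $\zeta(0)$, the value $|h(\zeta(0))|$ exceeds the
  maximum of $|h|$ on the rim.  The orbit can then approach neither
  the rim nor the center, and by the Lemma it is periodic.

  If $p=m/n$, then $g$ is a rational function of $e^{2i\zeta/n}$, and
  $g\to\mp i$ as $\eta\to\pm\infty$.  Thus $h\to+\infty$ at both ends
  of the cylinder, which gives (A).  Being rational and nonconstant,
  $g$ has finitely many zeros and at least one, and they are not at
  the ends.  This gives (B).  Near a zero $\zeta_0$ of order $d$ we
  have $h=h(\zeta_0)+{\rm Re}\,u^{d+1}$ in a suitable holomorphic
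  coordinate $u$, so there are $2d+2$ branches.  This gives (C).
\end{proof}

\begin{Remark}
  Degenerate critical points do occur.  For $\Gamma=\Gamma'$,
  $$
  g=\frac{\cos^2\zeta+\cos2c\,\cos\zeta-2}
         {\sin\zeta\,(\cos\zeta-\cos2c)},
  $$
  and when $\cos2c=2\sqrt2\,i$ the numerator is
  $(\cos\zeta+\sqrt2\,i)^2$.  For such $c$ the function $h$ is not
  Morse.
\end{Remark}

In the family (\ref{four}), adding $\pi$ to $\zeta$ translates all 4
vortices by $2p\pi$, so we read $\zeta$ modulo $\pi$.

\begin{Theorem}[{\cite[Theorem~4]{MST}}]\label{thm4}
  If\/ $\Gamma\neq\Gamma'$, all orbits of the vortices (\ref{four})
  are relative periodic, apart from finitely many relative equilibria
  and separatrices, and both kinds of exception occur.  If\/
  $\Gamma=\Gamma'$, the same is true of the orbits for which
  $|\eta(0)|<|b|$ or $\pi H/\Gamma^2<\log\sinh|b|$.
\end{Theorem}

\begin{proof}
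  Put $s=\sin^2\xi$, $y_1=b+2p\eta$, $y_2=b-2q\eta$.  From (\ref{ham})
  and $|\sin(x+iy)|^2=\sin^2x+\sinh^2y$,
  \begin{equation}\label{h4}
  e^h=\frac{s+\sinh^2(b+(p-q)\eta)}{s+\sinh^2\eta}\,
      |\sinh y_1|^{q/p}\,|\sinh y_2|^{p/q}.
  \end{equation}

  (A) The denominator vanishes only at $\zeta=0$, where the other
  factors do not.  So $|h|\to\infty$ at every collision.  At the ends
  $h=2|p-q||\eta|+O(1)$, which settles the case $p\neq q$.  If $p=q$,
  an orbit with $|\eta(0)|<|b|$ is trapped between the collision
  circles $\eta=\pm b$.  Also
  $e^h\to s+\sinh^2b\geqslant\sinh^2b$ uniformly at the ends, so the
  levels with $e^h<\sinh^2b$ are compact.  This inequality is the
  stated condition on $H$.

  (B) The numerator of the fraction in (\ref{h4}) exceeds the
  denominator by $\sinh y_1\sinh y_2$.  Hence $\partial h/\partial s$
  never vanishes, and its sign is that of $-y_1y_2$.  (Monotonicity in
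  $\xi$ is also used in \cite{MST}.)  The critical points are
  therefore the zeros of $h_\eta$ on the lines $\xi=0$ and
  $\xi=\pi/2$.  On either line $h_\eta$ is a linear combination of
  $\tanh$'s and $\coth$'s of affine functions of $\eta$.  Clearing
  denominators turns $h_\eta=0$ into a finite real equation
  $\sum_ja_je^{\lambda_j\eta}=0$.  This is not an identity, since
  $h\to-\infty$ as $y_1\to0$, so by Rolle's theorem it has finitely
  many roots.

  (C) Let $\xi_0+i\eta_0$ be critical, so that $\sin^2(\xi-\xi_0)$ is
  $s$ or $1-s$.  By the implicit function theorem, the level set near
  this point is
  $$
  \sin^2(\xi-\xi_0)=G(\eta),
  $$
  with $G$ analytic and $G(\eta_0)=0$.  By (B), $G$ is not identically
  zero.  Each side of $\eta_0$ thus carries two branches or none,
  according as $G$ is positive or negative there.

  Finally, on the segment of $\xi=\pi/2$ between the circles $y_1=0$
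  and $y_2=0$, the function $h$ tends to $-\infty$ at both ends.  It
  has a maximum, which is a critical point and is strict by (B).  On
  this segment $y_1y_2>0$, so $h$ increases with $1-s$.  Hence $G>0$
  on both sides of the maximum, and four branches issue from it.  When
  $p=q$ they lie in $|\eta|<|b|$, as required.
\end{proof}

\end{document}
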